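\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\sfi}{\mathsf{i}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\SU}[1]{\mathrm{SU}(#1)}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Finite M-theory Moduli and their Obstructions\\ from Exceptional Complex Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

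\begin{abstract}
We determine to all orders the local moduli space of type-3 exceptional complex structures, which underlie the $\mathcal N=1$, $D=4$ Minkowski compactifications of M-theory with non-trivial flux. Previously only the infinitesimal moduli had been counted, and only given a $\del'\delb'$-lemma. With no such lemma, we count exactly how many moduli a non-trivial flux lifts and reduce the non-linear F-term conditions to finitely many equations. Under a condition weaker than the lemma, the moduli space is the Hodge locus of the flux, up to smooth factors. When the underlying geometry is of Calabi--Yau type we prove that every modulus is unobstructed, however large the flux. This fails in general: we give an exact supersymmetric background at which two branches of solutions cross. Finally, we match the F-term problems of heterotic M-theory and of the Hull--Strominger system to all orders, without a K\"ahler assumption.
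\end{abstract}

\section{Introduction}

This paper answers a question left open by Smith and Waldram~\cite{SW}. Building on~\cite{ASTW}, they described $\mathcal N=1$ Minkowski compactifications of eleven-dimensional supergravity on a seven-manifold $M$ by exceptional complex structures (ECS) of type-0 or type-3, and argued that non-trivial flux requires type-3. Assuming a $\del'\delb'$-lemma, they counted the infinitesimal type-3 moduli with a spectral sequence and deduced that flux cannot increase their number. They did not determine whether these moduli survive beyond linear order.

Our aim is to solve the non-linear problem and, at the same time, to remove the lemma. The question matters physically because an obstructed modulus is a massless field that is not a flat direction.

Without flux, the model result is the theorem of Tian and Todorov~\cite{TT}. Goto~\cite{Goto} recast it as a statement about closed forms in a fixed orbit, and we borrow his method. With flux, the closest work is that of Smith, Tennyson and Waldram~\cite{STW}. They extended the spectral sequence to type II backgrounds, found no obstructions in several cases, and gave preliminary evidence that a Tian--Todorov lemma removes them all. The small-flux effective theory predicts the critical locus of a Gukov--Vafa--Witten superpotential~\cite{GVW}, whose interpretation as a Hodge locus is familiar from fourfolds~\cite{BV}. Finite heterotic deformations were studied in~\cite{AOMSS,GRT}. We know of no earlier non-linear result for type-3 structures in M-theory.

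As in~\cite{SW,ASTW,STW}, ``moduli'' will mean solutions of the F-term conditions modulo complexified generalised diffeomorphisms, with the quotient standing in for the moment map condition. We do not prove that this replacement is valid in general. On a closed manifold the no-go theorem~\cite{MN} forbids a full solution with flux unless sources are added, so we allow $M$ to be non-compact as well. Writing $[F]$ for the de Rham class of the four-form flux, and assuming only that the relevant cohomology groups are finite-dimensional, we show the following.
\begin{enumerate}
\item Flux never increases the number of infinitesimal moduli. If $[F]\neq0$ it strictly decreases it, by the amount given in~\eqref{eq:count}.
\item If $[F]\neq0$ the type cannot change at any order. Up to smooth factors, the moduli space is cut out by the finitely many equations~\eqref{eq:Z}, which are affine in the form-field moduli.
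\item Under the condition~\eqref{eq:H}, which is weaker than the $\del'\delb'$-lemma, these equations define the Hodge locus of $[F]$. For closed $M$ this is the critical locus of $\int_M\Omega\wedge F$.
\item If $M$ is of Calabi--Yau type, all moduli are unobstructed for every flux.
\item There is a smooth, source-free supersymmetric background with an obstructed modulus. This is shown for the full supersymmetry equations, moment map included.
\end{enumerate}

The paper is organised as follows. Section~\ref{sec:ECS} gives coordinates on the space of structures that cover both types, and section~\ref{sec:int} derives the exact F-term equations in them. Section~\ref{sec:def} proves the first four results and section~\ref{sec:interval} the fifth. Section~\ref{sec:HW} treats heterotic M-theory. One calculation is deferred to an appendix.

\section{Exceptional complex structures}\label{sec:ECS}

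Let $M$ be a connected seven-manifold, without boundary until section~\ref{sec:HW}, carrying a real closed four-form $F$ and a seven-form $\tilde F$. We absorb their potentials into the generalised Lie derivative, so that
\begin{equation}
E= T\oplus\Lambda^2T^*\oplus\Lambda^5T^*\oplus(T^*\otimes\Lambda^7T^*) .
\end{equation}
Forms and vector fields are complex unless stated otherwise.

\subsection{Type-3 structures and their cohomology}

A generalised $\SU7$ structure is a tensor $\psi=\psi_{(0)}+\psi_{(3)}+\dots$ in the $\mathbf{912}$, whose leading components are a scalar and a three-form. At each point it lies in an open subset of a complex orbit of dimension 43, and it determines holomorphically a rank-seven bundle $L_3\subset E_\bbC$, the almost ECS. There are two possibilities~\cite{SW}:
\begin{equation}\label{eq:types}
\begin{aligned}
\text{type-0:}&\quad \psi=\ee^{a+b}\cdot t , & L_3&=\ee^{a+b}\cdot T_\bbC ,\\
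\text{type-3:}&\quad \psi=\ee^{a+b}\cdot\Omega , & L_3&=\ee^{a+b}\cdot(\ker\Omega\oplus\im\Omega) .
\end{aligned}
\end{equation}
Here $t$ is a scalar, $a$ a three-form, $b$ a six-form, and $\Omega$ a decomposable three-form, viewed as a map $v\mapsto\imath_v\Omega$. A type-3 background has a conventional $\SU3$ structure $(\sigma,\omega,\Omega_{\SU3})$ with $a=-\ii\sigma\wedge\omega$ and $\Omega=\ee^{3\Delta}\Omega_{\SU3}$, where $\ee^{2\Delta}$ is the warp factor.

Write locally $\Omega=e^1\wedge e^2\wedge e^3$ and let $\CI_\Omega$ be the ideal of forms generated by the $e^k$. In the notation of~\cite{SW}, its power $\CI^p_\Omega$ consists of the forms of type $[p',q]$ with $p'\geq p$. We will use three elementary facts:
\begin{itemize}
\item $\CI_\Omega^2\wedge\CI_\Omega^2=0$, and contraction with $\ker\Omega$ preserves each $\CI^p_\Omega$;
\item the two-forms in $\CI^2_\Omega$ are $\im\Omega$, and the three-forms in $\CI^2_\Omega$ are the tangent space at $\Omega$ to the decomposable forms;
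\item every derivation, for example $\dd$ or $\CL_v$, sends $\Omega$ into $\CI^2_\Omega$.
\end{itemize}
If $\Omega_0$ is closed then $\ker\Omega_0$ is involutive and $\dd$ preserves each $\CI^p_{\Omega_0}$. We then have two complexes
\begin{equation}
\CP^\bullet=\CI^2_{\Omega_0},\qquad \CQ^\bullet=\Gamma(\Lambda^\bullet T^*_\bbC)/\CI^2_{\Omega_0} .
\end{equation}

We assume throughout that their cohomologies are finite-dimensional. This is automatic in the two main cases. Suppose first that $M$ is closed. On $\CI^p/\CI^{p+1}$ the symbol of $\dd$ is the wedge product with $\zeta|_{\ker\Omega_0}$. This restriction is non-zero for real $\zeta\neq0$, because $\ker\Omega_0$ and its conjugate span $T_\bbC$. Both complexes are therefore elliptic. They are transposes of one another under the wedge product, so integration gives
\begin{equation}\label{eq:duality}
H^k(\CP)\simeq H^{7-k}(\CQ)^* .
\end{equation}
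Suppose next that $M=X\times\mathbb I$, with $\mathbb I$ an open interval and $\Omega_0$ a holomorphic volume form on a compact threefold $X$. The Poincar\'e homotopy along $\mathbb I$ preserves each $\CI^p$. The groups are then those of $X$, and~\eqref{eq:duality} holds with $6$ in place of $7$.

\subsection{Coordinates that include type change}

A trivector $\kappa$ acts by $\ee^\kappa\cdot\Omega=\Omega+\kappa\lrcorner\,\Omega$, so the orbit contains every tensor
\begin{equation}\label{eq:chart}
\psi=\ee^{a+b}\cdot(t+\Omega),\qquad \Omega\neq0\text{ decomposable.}
\end{equation}
This expression appears to first order in $t$ in the appendix of~\cite{SW}; we will use it exactly. At $t=0$, the variations of $t$, of $\Omega$, of $a$ modulo $\CI^2_\Omega$ and of $b$ are the deformations $\kappa,r,\theta,\mu$ of~\cite{SW} together with the scale of $\psi$. They give all $1+13+22+7=43$ directions. Hence every deformation of a type-3 structure has the form~\eqref{eq:chart}.

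For $t\neq0$ we have $t+\Omega=\ee^{\Omega/t}\cdot t$. Using~\eqref{eq:types} and $\Omega\wedge\imath_v\Omega=0$ gives $L_3=\ee^{a+b}\cdot\ell$, where
\begin{equation}\label{eq:ell}
\ell=\{\,v+\lambda\;:\;\lambda\in\im\Omega,\ \ \imath_v\Omega=t\lambda\,\} .
\end{equation}
This has rank seven for every $t$, so the formula holds at $t=0$ as well. Each section of $\ell$ can be written as
\begin{equation}\label{eq:sections}
v=u+tw,\qquad\lambda=\imath_w\Omega,\qquad u\in\Gamma(\ker\Omega),\quad w\in\Gamma(T_\bbC).
\end{equation}

\section{Integrability}\label{sec:int}

Supersymmetry requires $L_3$ to be involutive. It also requires
\begin{equation}\label{eq:LS}
\dd\psi_{(0)}=0,\qquad \dd\psi_{(3)}+\psi_{(0)}F=0 .
\end{equation}
These bilinear equations of Lukas and Saffin~\cite{LS} accompany involutivity when one extremises the superpotential~\cite{SW}. We call the combined conditions the F-term equations.

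\subsection{The F-term equations}

Conjugating by $\ee^{a+b}$ replaces the fluxes with
\begin{equation}
\CF=F+\dd a,\qquad \tilde\CF=\tilde F+\dd b-a\wedge F-\tfrac12a\wedge\dd a .
\end{equation}
The twisted generalised Lie derivative along $V=v+\lambda+\rho+\tau$ is~\cite{ASTW}
\begin{equation}\label{eq:dorf}
L_V=\CL_v-(\Phi_3+\Phi_6)\,\cdot\,,\qquad \Phi_3=\dd\lambda-\imath_v\CF,\qquad \Phi_6=\dd\rho+\lambda\wedge\CF-\imath_v\tilde\CF ,
\end{equation}
where $\Phi_3\cdot(v'+\lambda')=\imath_{v'}\Phi_3+\Phi_3\wedge\lambda'$ and $\Phi_6\cdot v'=\imath_{v'}\Phi_6$. Since $\psi_{(0)}=t$ and $\psi_{(3)}=\Omega+ta$, equations~\eqref{eq:LS} say that $t$ is constant and $\dd\Omega=-t\CF$. We assume this and ask when $\ell$ is involutive.

For $u,u'\in\Gamma(\ker\Omega)$ we have
\[
L_uu'=[u,u']+\imath_{u'}\imath_u\CF+\imath_{u'}\imath_u\tilde\CF .
\]
If this always lies in $\ell$, then $\CF\in\CI^2_\Omega$ and $\tilde\CF=0$.

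Conversely, suppose these two conditions hold, and take $V$ and $V'$ of the form~\eqref{eq:sections}. Then $\Phi_6=\lambda\wedge\CF=0$, while $\dd\Omega=-t\CF$ gives
\begin{equation}
\Phi_3=\CL_w\Omega-\imath_u\CF\in\CI^2_\Omega,\qquad t\Phi_3=\CL_v\Omega .
\end{equation}
In particular $\Phi_3\wedge\lambda'=0$. Hence $L_VV'=[v,v']+\lambda''$, with
\[
\lambda''=\CL_v\lambda'-\imath_{v'}\Phi_3=\imath_{[v,w']}\Omega-\imath_{u'}\Phi_3\in\im\Omega .
\]
Moreover $\imath_{[v,v']}\Omega=\CL_v(t\lambda')-\imath_{v'}(t\Phi_3)=t\lambda''$, so $L_VV'$ lies in $\ell$.

The F-term equations near a type-3 structure are therefore exactly
\begin{equation}\label{eq:Fterms}
\dd t=0,\qquad \dd\Omega+t\CF=0,\qquad \CF\in\CI^2_\Omega,\qquad\tilde\CF=0 .
\end{equation}
The argument never divides by $t$. It thus also applies order by order in a deformation parameter, where $t$ is nilpotent.

\subsection{Fluxes and type change}

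Flux quantisation holds the class $[\CF]=[F]$ fixed under deformations. Taking the de Rham class of the second equation in~\eqref{eq:Fterms} gives
\begin{equation}\label{eq:tF}
t\,[F]=0 .
\end{equation}
Thus if $[F]\neq0$ the structure remains type-3 to all orders. We will find a converse in section~\ref{sec:hodge}.

\section{Deformations}\label{sec:def}

Fix a type-3 solution of~\eqref{eq:Fterms}, with closed three-form $\Omega_0$ and complex flux $\CF_0\in\CP^4$. From now on we measure $a$ and $b$ from this background, so that
\begin{equation}
\CF=\CF_0+\dd a,\qquad\tilde\CF=\dd b-a\wedge\CF_0-\tfrac12a\wedge\dd a .
\end{equation}
By~\eqref{eq:dorf}, solutions with $t=0$ are identified under
\begin{equation}\label{eq:gauge}
\delta\Omega=\dd\imath_v\Omega,\qquad\delta a=\imath_v\CF-\dd\nu+\gamma,\qquad\delta b+\tfrac12a\wedge\delta a=-\dd\rho-\nu\wedge\CF .
\end{equation}
Here $\gamma\in\CI^2_\Omega$ is the redundancy in~\eqref{eq:chart} and leaves $\psi$ unchanged. If $M$ is non-compact we impose no fall-off conditions.

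Working to all orders means taking coefficients in a local Artin algebra $R$, such as $\bbC[\epsilon]/(\epsilon^n)$. The complex transformations~\eqref{eq:gauge} then exponentiate. A formal family is \emph{versal} if, for each surjection $R'\to R$, any deformation over $R'$ whose reduction is equivalent to a member of the family is itself equivalent to a lift of that member. Our problem is a set of equations modulo a unipotent group, so Schlessinger's theorem~\cite{Sch} applies. If the space $\CT$ of first-order deformations is finite-dimensional, there is a versal base $\CM$ with tangent space $\CT$, and every other versal base is $\CM\times\bbC^k$ for some $k$.

We call $\CM$ the moduli space. The moduli are unobstructed precisely when it is smooth. We write $\CM\approx Z$ if the two become isomorphic after multiplying by smooth factors. Note that $\CM$ still contains the unphysical constant rescaling of $\psi$.

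\subsection{Infinitesimal moduli}

Let $\phi\in\CP^3$, $\theta\in\CQ^3$ and $\mu$ be the variations of $\Omega$, $a$ and $b$. Write $\phi=r\cdot\Omega_0$ for an endomorphism $r$ acting as a derivation. Then~\eqref{eq:Fterms} linearises to
\begin{equation}\label{eq:lin}
\dd t=0,\qquad\dd\phi+t\CF_0=0,\qquad\dd\theta=r\cdot\CF_0\ \text{ in }\CQ^4,\qquad\dd\mu=\theta\wedge\CF_0 .
\end{equation}
If $\CF_0=0$ these decouple, and the number of moduli is
\begin{equation}
n_0=1+\dim H^3(\CP)+\dim H^3(\CQ)+b_6(M).
\end{equation}
For general $\CF_0$ we filter $\CT$. The scalar $t$ is a constant. If it vanishes, $\phi$ defines a class in $H^3(\CP)$. If that class vanishes we can gauge $\phi$ to zero, and $\theta$ is closed in $\CQ$. If $\theta$ is exact we can gauge it to zero too, and $\mu$ is closed. The successive quotients of $\CT$ are thus subquotients of $\bbC$, $H^3(\CP)$, $H^3(\CQ)$ and $H^6(M)$. For every flux, therefore,
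\begin{equation}
\dim\CT\leq n_0 .
\end{equation}

Now let $[F]\neq0$, so that $t=0$. If $M$ is closed, Poincar\'e duality provides a closed three-form $c$ with $\int_Mc\wedge F=1$. Adding a multiple of $c$ to $\theta$ then makes the last equation in~\eqref{eq:lin} solvable. If $M$ is non-compact that equation is always solvable. Hence $\CT$ maps onto the kernel of
\[
m:H^3(\CP)\to\CQ^4/\dd\CQ^3,\qquad\phi\mapsto r\cdot\CF_0 .
\]
Let $\mathcal B$ be the space of solutions with $\phi=0$, modulo $\nu$ and $\rho$. The diffeomorphisms that preserve $\phi=0$ have $\imath_v\Omega_0\in H^2(\CP)$, and they act by $g(v)=(\imath_v\CF_0,0)\in\mathcal B$. We obtain the exact sequences
\begin{equation}
\begin{gathered}
H^2(\CP)\xrightarrow{\;g\;}\mathcal B\longrightarrow\CT\longrightarrow\ker m\longrightarrow0,\\
H^2(\CQ)\xrightarrow{\;k\;}H^6(M)\longrightarrow\mathcal B\longrightarrow H^3(\CQ)\xrightarrow{\wedge\CF_0}H^7(M)\longrightarrow0,
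\end{gathered}
\end{equation}
where $k(\nu)=\nu\wedge\CF_0$. Counting dimensions, for $[F]\neq0$ we find
\begin{equation}\label{eq:count}
\dim\CT=n_0-1-b_7(M)-\rk m-\rk g-\rk k .
\end{equation}

To compare with~\cite{SW}, suppose the $\del'\delb'$-lemma holds. Then
\[
H^3(\CP)\simeq H^{[3,0]}_{\delb'}\oplus H^1_{\delb'}(T^{[1,0]}),\quad H^3(\CQ)\simeq H^{[1,2]}_{\delb'}\oplus H^{[0,3]}_{\delb'},\quad H^6(M)\simeq H^{[3,3]}_{\delb'}\oplus H^{[2,4]}_{\delb'} .
\]
With $t$ playing the role of $\kappa$, these are the groups found there, with two additions. The group $H^{[3,0]}_{\delb'}$ rescales $\psi$ and is invisible in $L_3$. The group $H^{[2,4]}_{\delb'}$ is omitted from the list in~\cite{SW}, but vanishes in the application made there.

\subsection{Finite moduli}\label{sec:finite}

We keep $[F]\neq0$, so that $t=0$ by~\eqref{eq:tF}, and solve for $b$, $\Omega$ and $a$ in turn.

\paragraph{The six-form.} Consider the reduced problem
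\begin{equation}\label{eq:reduced}
\dd\Omega=0,\qquad\CF_0+\dd a\in\CI^2_\Omega,
\end{equation}
modulo the first two transformations in~\eqref{eq:gauge}. If $M$ is non-compact every seven-form is exact, so a solution $b$ of $\tilde\CF=0$ can always be extended from one order to the next. If $M$ is closed the same is true provided that
\[
N(a):=\int_M\bigl(a\wedge\CF_0+\tfrac12a\wedge\dd a\bigr)=0 .
\]
The shift $a\mapsto a+zc$ by a constant multiple of $c$ preserves~\eqref{eq:reduced} and adds $z$ to $N$. So each solution of~\eqref{eq:reduced} is uniquely such a shift of one with $N=0$. In both cases $\CM\times\bbC^{b_7}$ is versal for the reduced problem.

\paragraph{The three-form $\Omega$.} We follow Kuranishi's method~\cite{Kur}. For each of $\CP$ and $\CQ$, choose cocycle representatives $\sfi$ of the cohomology, a projection $\sfp$ onto it and a homotopy $\sfh$, with
\begin{equation}\label{eq:retract}
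1-\sfi\sfp=\dd\sfh+\sfh\dd,\qquad\sfp\sfi=1,\qquad\sfh^2=\sfh\sfi=\sfp\sfh=0 .
\end{equation}
These exist for any complex of vector spaces. Choose also a bundle complement $\mathcal C$ to $\CP$, and let $\pi$ be the projection onto $\CP$. The decomposable forms near $\Omega_0$ are $\Omega_0+\phi+q(\phi)$, where $\phi\in\CP^3$ and $q(\phi)\in\mathcal C$ is a pointwise function of order $\phi^2$.

A diffeomorphism with $\imath_v\Omega_0=-\sfh\phi$ removes the leading term of $\sfh\phi$. We can thus impose $\sfh\phi=0$ order by order, without disturbing the orders at which it already holds. In this gauge $\dd\Omega=0$ and~\eqref{eq:retract} imply
\begin{equation}\label{eq:kur}
\phi=\sfi s-\sfh\pi\,\dd q(\phi),\qquad s=\sfp\phi\in H^3(\CP).
\end{equation}
Iteration gives a unique power series solution, and we write $\Omega_s$ for the corresponding form. Let $S\subset H^3(\CP)$ be the formal subscheme on which $\dd\Omega_s=0$. By construction it is versal for closed decomposable forms.

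\paragraph{The potential $a$.} Over $S$, the complement $\mathcal C$ identifies the complex $\CQ_s$ of forms modulo $\CI^2_{\Omega_s}$ with $\CQ$. The differential becomes $\dd_s=\dd+\varepsilon$, where $\varepsilon$ vanishes at $s=0$. The second equation in~\eqref{eq:reduced} is then \emph{linear} in $a$:
\begin{equation}\label{eq:affine}
\dd_sa+\CF_0=0\quad\text{in }\CQ_s .
\end{equation}
Define
\[
\sfi_s=(1+\sfh\varepsilon)^{-1}\sfi,\qquad\sfp_s=\sfp(1+\varepsilon\sfh)^{-1},\qquad\sfh_s=\sfh(1+\varepsilon\sfh)^{-1},\qquad D_s=\sfp\,\varepsilon\,\sfi_s .
\]
The homological perturbation lemma~\cite{Cra} states that $\dd_s,\sfi_s,\sfp_s,\sfh_s$ again obey~\eqref{eq:retract}, with $\dd_s\sfi_s=\sfi_sD_s$ and $\sfp_s\dd_s=D_s\sfp_s$. Set $f(s)=\sfp_s\CF_0\in H^4(\CQ)$.

If $a$ solves~\eqref{eq:affine}, then $\theta=\sfp_sa$ obeys $f+D_s\theta=0$, and
\[
a=\sfi_s\theta-\sfh_s\CF_0+\dd_s\sfh_sa ,
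\]
in which the last term is pure gauge. Conversely, since $\CF_0$ is closed, the form $a=\sfi_s\theta-\sfh_s\CF_0$ satisfies $\sfp_sa=\theta$ and $\dd_sa+\CF_0=\sfi_s(f+D_s\theta)$. The assignments $s=\sfp\phi$ and $\theta=\sfp_sa$ commute with truncation, so this family is also versal for the reduced problem.

We conclude that, for every type-3 solution with $[F]\neq0$,
\begin{equation}\label{eq:Z}
\CM\approx Z=\bigl\{(s,\theta)\in S\times H^3(\CQ)\;:\;f(s)+D_s\theta=0\bigr\} .
\end{equation}
There are thus just three possible sources of obstruction: singularities of $S$, the flux term $f$, and the jumping of $H^3(\CQ_s)$, which is measured by $D_s$.

\subsection{The Hodge locus}\label{sec:hodge}

Two of these sources disappear if
\begin{equation}\label{eq:H}
H^4(\CP)\to H^4(M,\bbC)\ \text{ is injective.}
\end{equation}
By the long exact sequence, it is equivalent to ask that every class in $H^3(\CQ)$ contain a closed form.

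The lemma used in~\cite{SW}, namely $\im\del'\cap\ker\delb'=\im\del'\delb'$, implies~\eqref{eq:H}. Indeed, if $\delb'\alpha=0$ then $\del'\alpha=\del'\delb'\beta$ for some $\beta$, so $\alpha-\delb'\beta$ is closed. Applying this first to the $[0,3]$ part of a cocycle in $\CQ^3$, and then to the remaining $[1,2]$ part, produces a closed representative. The converse is false. Condition~\eqref{eq:H} holds whenever the Fr\"olicher spectral sequence degenerates at the first page, for example on the product of a Kodaira surface with $T^3$, where the lemma fails.

Assume~\eqref{eq:H}. First, $S$ is smooth, by the argument of~\cite{Goto}. The solution of~\eqref{eq:kur} has $\sfh\phi=0$ and $\sfp\phi=s$, so
\[
\sfh\pi\,\dd\Omega_s=\phi-\sfi s+\sfh\pi\,\dd q(\phi)=0 .
\]
Let $o$ be the lowest-order term of $\dd\Omega_s$. It is exact, and it lies in $\CP^4$ because $\dd\Omega_s\in\CI^2_{\Omega_s}$. Thus $\dd o=0$ and $\sfh o=0$, while $\sfp o=0$ by~\eqref{eq:H}. Then~\eqref{eq:retract} forces $o=0$, so $S$ is all of $H^3(\CP)$.

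Second, $D_s$ vanishes on $H^3(\CQ)$. Choose closed three-forms $c_j$ representing a basis of this group. They are $\dd_s$-closed for every $s$, so $D_s\sfp_sc_j=0$. The elements $\sfp_sc_j$ form a basis at $s=0$, and hence over all of $S$.

For $[F]\neq0$, equation~\eqref{eq:Z} therefore becomes
\begin{equation}\label{eq:hodge}
\CM\approx\{f(s)=0\}=\{s\;:\;[F]\text{ has a representative in }\CI^2_{\Omega_s}\},
\end{equation}
which is the Hodge locus of the flux.

For closed $M$, define $W(s)=\int_M\Omega_s\wedge F$. Each derivative $\del_j\Omega_s$ is closed and lies in $\CI^2_{\Omega_s}$, so it pairs with the cohomology of $\CQ_s$. In that cohomology $F$ is represented by $\sfi_sf$, and so
\begin{equation}\label{eq:dW}
\del_jW=\int_M\del_j\Omega_s\wedge\sfi_sf(s) .
\end{equation}
By~\eqref{eq:duality} the matrix relating $\del W$ to $f$ is invertible. The two generate the same ideal, and
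\begin{equation}
\CM\approx\{\del W=0\}.
\end{equation}
The effective superpotential thus gives the exact answer at finite flux, including any non-reduced structure.

Finally, suppose that~\eqref{eq:H} holds and $[F]=0$. Then $\CF_0\in\dd\CP^3$, and we can use $\gamma$ to set $\CF_0=0$. Equations~\eqref{eq:Fterms} are now solved by any constant $t$, together with $\Omega=\Omega_s$, $a=\sum_j\theta^jc_j$ and any closed $b$. This gives a smooth family with tangent space $\CT$. Hence $\CM$ is smooth of dimension $n_0$, and its type-3 points form the divisor $t=0$. Given~\eqref{eq:H}, a type-3 structure therefore deforms to type-0 if and only if $[F]=0$.

\subsection{A Tian--Todorov theorem with flux}\label{sec:TT}

We say that $M$ is of \emph{Calabi--Yau type} in either of two cases:
\begin{itemize}
\item $M=X\times\mathbb I$ with $X$ compact K\"ahler, so that $X$ has a Ricci-flat metric by Yau's theorem;
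\item $M$ is closed and $\Omega_0$ is part of a torsion-free $\SU3$ structure $(\sigma_0,\omega_0,\Omega_0)$.
\end{itemize}
The Ricci-flat metric is only auxiliary, and the physical metric need not be close to it. In the first case we work on $X$. In the second we write $\xi$ for the vector dual to $\sigma_0$.

Harmonic forms split by type and compute the cohomologies of $\CP$ and $\CQ$. On $X$ this is standard. A closed $M$ is locally the product of a K\"ahler manifold and a line, so the Laplacians of $\dd$ and $\delb'$ are $2\Box-\CL_\xi^2$ and $\Box-\CL_\xi^2$, where $\Box$ is the transverse Dolbeault Laplacian. Both $\Box$ and $-\CL^2_\xi$ are non-negative, so the two kernels agree. In particular~\eqref{eq:H} holds, which settles the case $[F]=0$.

Let $[F]\neq0$, and use $\gamma$ to replace $\CF_0$ by the harmonic representative $G$. This form lies in $\CP^4$ and is \emph{real}. It therefore has type $(2,2)$, with $\imath_\xi G=0$.

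By Bochner's argument, $H^2(\CP)$ consists of the forms $\imath_x\Omega_0$ with $x$ a parallel $(1,0)$ vector field. For such $x$, the form $\imath_xG$ is harmonic of type $(1,2)$. Let $n_F$ be the rank of $x\mapsto\imath_xG$, and choose a basis $x_j$ such that $\imath_{x_j}G=0$ for $j>n_F$. Take the data in~\eqref{eq:kur} from Hodge theory. The flows of parallel vector fields preserve these data and fix harmonic forms, so by uniqueness they fix $\Omega_s$. Hence $\imath_v\Omega_s$ is a closed form in $\CI^2_{\Omega_s}$ for every parallel $v$.

On $X\times\mathbb I$ we repeat the argument of~\eqref{eq:dW}, now using the duality between $H^4(\CQ)$ and $H^2(\CP)$. It shows that the ideal of $f$ is generated by the functions
\[
w_j(s)=\int_X\imath_{x_j}\Omega_s\wedge G=\int_X\Omega_s\wedge\imath_{x_j}G .
\]
These vanish identically for $j>n_F$. The others have independent differentials at $s=0$, because $H^{2,1}$ and $H^{1,2}$ are dual. So the Hodge locus is smooth.

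On closed $M$ there are power series $z_j(s)$, vanishing at $s=0$, such that
\[
\imath_\xi\Omega_s=\sum_jz_j(s)\,\imath_{x_j}\Omega_s .
\]
Indeed, at each order the leading term of the difference is a closed element of $\CP^2$, and can be absorbed into the $z_j$. Since $\imath_\xi G=0$, we have $\Omega_s\wedge G=\sigma_0\wedge\imath_\xi\Omega_s\wedge G$. Therefore
\begin{equation}
W=\sum_{j\leq n_F}z_jw_j,\qquad w_j(s)=\int_M\sigma_0\wedge\Omega_s\wedge\imath_{x_j}G ,
\end{equation}
with $w_j(0)=0$. In terms of harmonic forms, $H^3(\CP)=\mathcal H^{3,0}\oplus\mathcal H^{2,1}\oplus(\sigma_0\wedge\mathcal H^{2,0})$. At $s=0$, the differentials of the $z_j$ are coordinates on the last summand and vanish on the others. Those of $w_1,\dots,w_{n_F}$ vanish on the last summand and are independent on the middle one. So $W$ is exactly a non-degenerate quadratic form in $2n_F$ of a set of coordinates, and its critical locus is smooth.

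In summary, we have shown that
\begin{equation}
\text{if $M$ is of Calabi--Yau type, then $\CM$ is smooth for every flux.}
\end{equation}
For closed $M$ with $[F]\neq0$ we can also evaluate~\eqref{eq:count}. We have $n_0=1+b_3+b_6$ and $\rk m=2n_F$. Further $\rk g=n_F$, since a non-zero $\imath_xG$ is non-zero in $H^3(\CQ)$. Finally $\rk k$ equals the rank $k_F$ of $[F]\wedge:H^2(M)\to H^6(M)$, since $H^2(M)$ maps onto $H^2(\CQ)$. Removing the scale of $\psi$ leaves
\begin{equation}
\text{number of finite moduli}=b_3+b_6-2-3n_F-k_F ,
\end{equation}
compared with $b_3+b_6$ in the absence of flux.

\section{Backgrounds on an interval}\label{sec:interval}

We now turn to the full supersymmetry conditions on $X\times\mathbb I$, where $X$ need not be K\"ahler.

\subsection{The supersymmetric geometry}

Let $y$ be the coordinate on $\mathbb I$ and take $\sigma=\ee^{-2\Delta}\dd y$. By section~3.5 of~\cite{GMMW} (see also~\cite{DP}), the background is supersymmetric if and only if
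\begin{equation}\label{eq:GMMW}
\dd\Omega=0,\qquad\sigma\wedge\dd(\ee^{2\Delta}\omega\wedge\omega)=0,\qquad\star F=-\ee^{-4\Delta}\dd(\ee^{4\Delta}\omega).
\end{equation}
The equations of motion then follow from $\dd F=0$. Set $\tilde\omega=\ee^{-2\Delta}\omega$ and $\Psi=\frac12\ee^{6\Delta}\tilde\omega^2$. The $\SU3$ normalisation reads
\begin{equation}\label{eq:norm}
\tfrac16\ee^{12\Delta}\tilde\omega^3=\tfrac\ii8\Omega\wedge\bar\Omega .
\end{equation}
A positive $(2,2)$-form has a unique positive square root, so $\Psi$ determines both $\tilde\omega$ and $\Delta$. In appendix~\ref{app} we show that, for a holomorphic volume form $\Omega$ on $X$, equations~\eqref{eq:GMMW} and $\dd F=0$ become
\begin{equation}\label{eq:flow}
\dd_X\Psi=0,\qquad\ddot\Psi+2\ii\del\delb\tilde\omega=0,\qquad F=\dot\Psi+\dd y\wedge\ii(\del-\delb)\tilde\omega ,
\end{equation}
where a dot denotes $\del_y$. The complex flux is $\CF=\dot\Psi+2\ii\,\dd y\wedge\del\tilde\omega$, which lies in $\CI^2_\Omega$ as it must.

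The first equation holds for all $y$ if $\Psi(0)$ and $\dot\Psi(0)$ are closed, and the second is in Cauchy--Kovalevskaya form. For K\"ahler $X$ we may take $\Psi(0)$ from a Ricci-flat metric and $\dot\Psi(0)$ to be any real harmonic $(2,2)$-form, since both are real analytic. Every Calabi--Yau threefold on which $[F]$ has type $(2,2)$ thus carries a supersymmetric solution with that flux, on a short enough interval.

\subsection{An obstructed background}

Let $X$ be the Iwasawa manifold, which was already used for backgrounds of this kind in~\cite{DP}. It has invariant holomorphic one-forms with
\[
\dd e^1=\dd e^2=0,\qquad\dd e^3=e^{12}:=e^1\wedge e^2 .
\]
Put $\Omega_0=e^{123}$ and $\omega_k=\frac\ii2e^k\wedge\bar e^k$. The products $\omega_j\omega_k$ are closed, and $2\ii\del\delb\omega_3=4\omega_1\omega_2$. For $\Psi=p_1\omega_2\omega_3+p_2\omega_3\omega_1+p_3\omega_1\omega_2$ one finds
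\[
\ee^{-6\Delta}=p_1p_2p_3,\qquad\tilde\omega=p_2p_3\,\omega_1+p_3p_1\,\omega_2+p_1p_2\,\omega_3 .
\]
Then~\eqref{eq:flow} reads $\ddot p_1=\ddot p_2=0$ and $\ddot p_3=-4p_1p_2$. We take the smooth solution
\begin{equation}\label{eq:sol}
p_1=1+y,\qquad p_2=1,\qquad p_3=1-2y^2-\tfrac23y^3,\qquad|y|<\tfrac12 .
\end{equation}
Its flux class is $[\omega_2\omega_3]$, which is non-zero because it pairs non-trivially with $[\omega_1]$. Using $\gamma$ and the Poincar\'e homotopy, we may set $\CF_0=\omega_2\omega_3=\frac14e^{23}\bar e^{23}$.

By Sakane's theorem~\cite{Sak}, invariant forms compute the Dolbeault cohomology of a compact complex parallelisable nilmanifold. They therefore compute the cohomologies of $\CP$ and $\CQ$, and section~\ref{sec:finite} can be carried out within them. On invariant forms the maps $\dd:\CP^2\to\CP^3$ and $\dd:\CQ^3\to\CQ^4$ vanish, so $\sfh$ vanishes on $\CP^3$ and $\CQ^4$. It follows that $S$ consists of all closed invariant decomposable forms near $\Omega_0$, and that $a=\sfi\theta$.

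The space $S$ is Nakamura's smooth family~\cite{Nak}, together with a scale:
\begin{equation}
\begin{gathered}
\Omega_s=(1+s_0)\,e^1_se^2_se^3_s,\qquad e^j_s=e^j+\sum_ks_{jk}\bar e^k,\\
s_{13}=s_{23}=0,\qquad s_{33}=s_{12}s_{21}-s_{11}s_{22}.
\end{gathered}
\end{equation}
A basis of $H^3(\CQ)$ is given by the seven forms $e^k\bar e^{23}$, $e^k\bar e^{31}$ and $\bar e^{123}$. Only $e^3\bar e^{23}$ and $e^3\bar e^{31}$ fail to be closed. Calling their coefficients $\beta_1$ and $\beta_2$, we have
\[
\CF=\tfrac14e^{23}\bar e^{23}+e^{12}(\beta_1\bar e^{23}+\beta_2\bar e^{31}).
\]
A four-form on $X$ lies in $\CI^2_{\Omega_s}$ exactly when its products with $e_s^1e_s^2$, $e_s^1e_s^3$ and $e_s^2e_s^3$ vanish. These three conditions give, in order,
\[
s_{21}=0,\qquad s_{31}=4(\beta_1s_{11}+\beta_2s_{12}),\qquad\beta_1s_{21}+\beta_2s_{22}=0 .
\]
Eliminating $s_{21}$ and $s_{31}$, we arrive at
\begin{equation}\label{eq:node}
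\CM\approx\{\beta_2\,s_{22}=0\}\subset\bbC^{12}.
\end{equation}
The moduli space has two smooth branches, which cross at the background~\eqref{eq:sol}. This happens even though the complex structure of $X$ is unobstructed.

We can confirm the obstruction without using the complexified quotient. For invariant data,~\eqref{eq:flow} is an ordinary differential equation. Keeping $\Psi(0)$ fixed, each of the initial conditions
\begin{equation}
\begin{aligned}
\Omega&=e^1(e^2+s\bar e^2)e^3,&\dot\Psi(0)&=\omega_2\omega_3 ,\\
\Omega&=e^{123},&\dot\Psi(0)&=\omega_2\omega_3+\dd(\beta\,e^3\bar e^{31}+\text{c.c.})
\end{aligned}
\end{equation}
defines a family of exact supersymmetric solutions through~\eqref{eq:sol}, all with the same flux class. The sum of the two first-order variations solves the complete linearised equations.

Suppose that this sum extended to second order in a parameter $\epsilon$, with arbitrary, not necessarily invariant, corrections $\Omega^{(2)}$ and $\CF^{(2)}$. The form $\CF^{(2)}$ is exact, because the flux class is fixed. Let $x$ be the invariant vector field dual to $e^1$. By~\eqref{eq:tF} the deformation is type-3, and~\eqref{eq:Fterms} gives $\CF\wedge\imath_x\Omega=0$. Integrating the $\epsilon^2$ term over the slice $y=0$ gives
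\[
0=\int_X\CF^{(2)}e^{23}+\int_X\omega_2\omega_3\,\imath_x\Omega^{(2)}+s\beta\int_Xe^{12}\bar e^{31}\bar e^2e^3 .
\]
The first integral vanishes because $e^{23}$ is closed. Since $\imath_x(\omega_2\omega_3)=0$, the second integrand is the contraction of a seven-form on $X$, and so vanishes. The third integral is non-zero. Hence for $s\beta\neq0$ this supersymmetric deformation is obstructed at second order. The argument uses a single interior slice, so no boundary conditions or sources at the ends of the interval can remove the obstruction.

\section{Heterotic M-theory}\label{sec:HW}

In~\cite{SW} the moduli of Ho\v rava--Witten theory~\cite{HW} were matched with those of the Hull--Strominger system at first order, for $X$ Calabi--Yau. Equations~\eqref{eq:Fterms} give the match to all orders, for any compact complex threefold with a holomorphic volume form.

Let $M=X\times[0,1]$. The walls carry complexified connections $A_1$ and $A_2$, with sources $j_n=\tr F_{A_n}\wedge F_{A_n}$. As in~\cite{SW}, the gravitational term is included in the trace as an extra gauge bundle. The wall F-terms are $F_{A_n}\in\CI_\Omega$, so that $j_n\in\CI_\Omega^2$. The boundary conditions $\CF|_0=j_1$ and $\CF|_1=-j_2$ are imposed through
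\[
a|_0=\mathrm{CS}_1,\qquad a|_1=-\mathrm{CS}_2 ,
\]
where $\mathrm{CS}_n$ is the Chern--Simons form relative to the background connection. We leave $b$ free on the walls. The constant $t$ is odd under the orbifold action, and so vanishes.

The kernel of a deformed $\Omega$ contains a vector field $\del_y+u$, with $u$ tangent to $X$ and zero on the background. Flowing along it, order by order, makes $\Omega$ the pull-back of a closed form on $X$. For any form $\alpha$ let $K\alpha=\int_0^y\imath_{\del_y}\alpha\,\dd y'$. This operator preserves $\CI^2_\Omega$ and obeys
\begin{equation}\label{eq:K}
\alpha=\alpha|_0+\dd K\alpha+K\dd\alpha .
\end{equation}
Define $H=K\CF|_1$ and $B=-Ka|_1$. Then $\CF\in\CI^2_\Omega$ and~\eqref{eq:K} imply
\begin{equation}\label{eq:het}
H=H_0+\dd B-\mathrm{CS}_1-\mathrm{CS}_2\in\Lambda^{3,0}\oplus\Lambda^{2,1},\qquad\dd H=-j_1-j_2 .
\end{equation}
Together with $\dd\Omega=0$ and $F_{A_n}^{0,2}=0$, these are the non-linear heterotic F-term equations~\cite{AOMSS,GRT}. Here $B$ is the complexified hermitian modulus, defined up to exact forms and $(2,0)$-forms.

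Conversely, let $B$ solve~\eqref{eq:het}, and set
\[
a'=(1-y)\mathrm{CS}_1-y\,\mathrm{CS}_2-\dd y\wedge B,\qquad a=a'-K(\CF_0+\dd a')+yH .
\]
Then $a$ has the required boundary values and reproduces $B$. By~\eqref{eq:K} its flux is $j_1+\dd(yH)$, which lies in $\CI^2_\Omega$.

If two solutions give the same $B$, their difference $\alpha$ equals $\dd K\alpha+K\dd\alpha$. Here $K\dd\alpha\in\CI^2_\Omega$, and both $K\alpha$ and $K\dd\alpha$ vanish on the walls, so the difference is pure gauge. Moreover, parameters $\nu$ and $\gamma$ whose pull-backs to the walls vanish shift $B$ by an exact form and a $(2,0)$-form. Every such shift arises, from parameters proportional to $\dd y$.

Thus, for each deformation of $(\Omega,A_1,A_2)$, integration over the interval is a bijection between gauge classes of solutions $a$ and gauge classes of solutions $B$. Finally, $H^7(M)=0$, so the equation for $b$ is never obstructed. Its ambiguity $H^6(M)\simeq\bbC$ is the axion-dilaton. The two theories therefore have the same F-term obstructions at every order.

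\section{Conclusion and outlook}

We have extended the type-3 moduli calculation from first order to all orders and freed it from the $\del'\delb'$-lemma. Two facts made this possible: a non-trivial flux class forbids type change exactly, and for fixed $\Omega$ the condition on the three-form potential is linear. For geometries of Calabi--Yau type, the reality of the flux class then removes every obstruction. The Iwasawa background shows that the general unobstructedness suggested in~\cite{STW} for type II has no unconditional analogue in M-theory.

Several questions remain. Our general results concern formal power series solutions of the F-term equations, and we have solved the moment map condition only for the families in section~\ref{sec:interval}. We have not included the motion of M5-brane sources. We also do not know whether the Hodge locus of a real flux can be singular when~\eqref{eq:H} holds but $M$ is not of Calabi--Yau type.

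\appendix
\section{The flux on an interval}\label{app}

We use the orientation $\sigma\wedge\omega^3$. The opposite choice reverses $F$, which is undone by $y\mapsto-y$. The second equation in~\eqref{eq:GMMW} is $\dd_X\Psi=0$. This equation and the $y$-derivative of~\eqref{eq:norm} give
\[
\dd_X\tilde\omega=P_3-3\,\dd_X\Delta\wedge\tilde\omega,\qquad\del_y\tilde\omega=P_2-4\dot\Delta\,\tilde\omega ,
\]
with $P_3$ and $P_2$ primitive. The last equation in~\eqref{eq:GMMW} then reads
\[
\star F=-\ee^{2\Delta}\bigl[P_3+3\,\dd_X\Delta\wedge\tilde\omega+\dd y\wedge(P_2+2\dot\Delta\,\tilde\omega)\bigr].
\]
Let $*$ be the Hodge star of $\tilde\omega$. For three-forms and two-forms on $X$ we have
\[
\star\alpha_3=-\ee^{-2\Delta}\dd y\wedge*\alpha_3,\qquad\star(\dd y\wedge\alpha_2)=\ee^{4\Delta}*\alpha_2 .
\]
On $(2,1)$-forms, $*$ acts as $+\ii$ on the primitive part and as $-\ii$ on multiples of $\tilde\omega$. Also $*P_2=-\tilde\omega\wedge P_2$ and $*\tilde\omega=\frac12\tilde\omega^2$. Therefore
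\[
F=\dd y\wedge\ii(\del-\delb)\tilde\omega+\ee^{6\Delta}\bigl(\tilde\omega\wedge P_2-\dot\Delta\,\tilde\omega^2\bigr).
\]
The second term equals $\dot\Psi$. Hence $\dd F=\dd y\wedge(\ddot\Psi+2\ii\del\delb\tilde\omega)$, which proves~\eqref{eq:flow}.

\end{document}
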